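\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of Irving's Average Bound for Kloosterman Sums Over Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This note concerns the exponential sums over primes
$$S_q(a;x)=\twosum{p\sim x}{(p,q)=1}e_q(a\overline p).$$
Here $e_q(t)=e^{2\pi it/q}$, the bar denotes inversion modulo $q$, and
$p\sim x$ means $x\leq p<2x$. For $(a,q)=1$ the aim is to save a power of
$x$ over the trivial bound $O(x)$, even when $q$ is as large as $x$.

Garaev, \cite{garaev}, obtained the estimate
$$S_q(a;x)\ll_\epsilon (x^{\frac{15}{16}}+x^{\frac23}q^{\frac14})q^\epsilon$$
for prime $q>x$. Fouvry and Shparlinski, \cite{foushpar}, extended it to all
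$q$ with $q^{\frac34}\leq x\leq q^{\frac43}$, and found that more can be
saved on average over the modulus. Baker, \cite{baker}, then proved that
$$\sum_{q\sim Q}\max_{(a,q)=1}|S_q(a;x)|\ll_\epsilon
(Q^{\frac{11}{10}}x^{\frac45}+Qx^{\frac{11}{12}})Q^\epsilon$$
for $Q^{\frac12}\leq x\leq 2Q$. At $x=Q$ both of these average results give
$Q^{\frac{23}{12}+\epsilon}$. The main theorem of Irving,
\cite[Theorem 1.1]{irving}, reduces this to $Q^{\frac{19}{10}+\epsilon}$.

\begin{thm}[Irving]\label{main}
If $Q^{\frac23}\leq x\leq Q^{\frac32}$ and $\epsilon>0$ then
$$\sum_{q\sim Q}\max_{(a,q)=1}|S_q(a;x)|\ll_\epsilon
(Q^{\frac54}x^{\frac58}+Qx^{\frac{9}{10}}+Q^{\frac76}x^{\frac{13}{18}})Q^\epsilon.$$
\end{thm}

We give a short and complete proof of this theorem. Beyond elementary facts,
such as the divisor bound $\tau(n)\ll_\epsilon n^\epsilon$, we quote only
Weil's bound for complete Kloosterman sums,
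\cite[Corollary 11.12]{ik}:
\begin{equation}\label{weil}
\Bigl|\twosum{m\bmod q}{(m,q)=1}e_q(a\overline m+hm)\Bigr|\leq\tau(q)q^{\frac12}
\qquad\text{for }(a,q)=1\text{ and }h\in\mathbb Z.
\end{equation}

The cancellation has the same sources as in \cite{irving}, and we claim no
new one. Vaughan's identity is followed by Weil's bound for the Type I sums
and by fourth and sixth moments for the Type II sums. The idea of averaging
such a moment over $q$ by counting divisors comes from \cite{foushpar}, and
we follow \cite{irving} in applying it to the sixth moment. What we simplify
is the passage from these ideas to the theorem, in three ways.

\begin{enumerate}
\item The lemmas of \cite{irving} treat sums over rectangles, whereas
Vaughan's identity produces sums restricted by $lm\sim x$. That restriction
is removed from the Type II sums by an argument of Garaev, and is put into
the Type I estimate by altering its proof. We instead bound Dirichlet
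convolutions directly, in a seminorm containing a maximum over the endpoint.
One completion inequality, which is needed anyway in order to use
(\ref{weil}), then serves for both types of sum.

\item In \cite{irving} the Type II range is cut at $x^{\frac25}$,
$x^{\frac12}$ and $x^{\frac35}$, and a moment is chosen for each part. We
multiply the fourth moment bound in one variable by the sixth moment bound in
the other. For variables of sizes $L$ and $M$ the off-diagonal terms have
product exactly $(LM)^9$. This gives one estimate for the whole range, and it
explains the exponent $\frac9{10}$.

\item We do not need to count square-full numbers. The diagonal terms are
controlled by a divisibility relation which can be read off from their
defining equation.
\end{enumerate}

The proof also allows the length of the sum to depend on $q$, and it bounds
the fourth power mean over $q$. This is recorded in (\ref{fourth}) below.

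\section{Lemmas}

From now on $Q^{\frac23}\leq x\leq Q^{\frac32}$, and we may suppose that $Q$
is large. We write $A\lesssim B$ if $A\ll_\epsilon Q^\epsilon B$ for every
$\epsilon>0$. A term containing $\overline n$ is understood to be zero when
$(n,q)>1$.

For an arithmetic function $f$ we put
$$E_q(f)=\max_{(a,q)=1}\ \max_{y\leq 2x}\Bigl|\sum_{n<y}f(n)e_q(a\overline n)\Bigr|,
\qquad \|f\|=\frac1Q\sum_{q\sim Q}E_q(f).$$
The two maxima are modelled on those in the Bombieri--Vinogradov theorem.
Clearly $\|\cdot\|$ is a seminorm, and it depends only on the values $f(n)$
with $n<2x$. The trivial estimate and partial summation give
\begin{equation}\label{basic}
\|f\|\ll\sum_{n<2x}|f(n)|,\qquad
\|wf\|\ll\|f\|\max_{n<2x}|w(n)|\quad\text{for monotonic }w.
\end{equation}

Our first lemma is the classical completion inequality. For earlier uses of
completion in bilinear sums of the present kind see \cite{garaev} and
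\cite{korolev}.

\begin{lem}\label{complete}
Let $J$ be a set of $q$ consecutive integers and let $I$ be a subinterval of
$J$. Then any complex numbers $z_m$ satisfy
$$\Bigl|\sum_{m\in I}z_m\Bigr|\leq
\sum_{|h|\leq q/2}\frac1{1+|h|}\Bigl|\sum_{m\in J}z_me_q(hm)\Bigr|.$$
\end{lem}
\begin{proof}
On $J$ the indicator function of $I$ equals
$\sum_{-q/2<h\leq q/2}\gamma_he_q(hm)$, where
$\gamma_h=q^{-1}\sum_{n\in I}e_q(-hn)$. We have $|\gamma_0|\leq1$, and for
$h\neq0$ summing the geometric series gives
$|\gamma_h|\leq|q\sin(\pi h/q)|^{-1}\leq(2|h|)^{-1}$.
\end{proof}

The second lemma is the point at which we gain from the average over $q$. It
corresponds to \cite[Lemmas 2.2 and 2.3]{irving}. The bound for the number of
tuples with $F=0$ is due to Karatsuba, see \cite{bg}. Least common multiples
are used for a related count in \cite[Section 3]{akos}.

\begin{lem}\label{count}
Let $k\in\{2,3\}$ and $\frac12\leq M\leq Q$. Let $N(q)$ be the number of
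tuples $m_1,\ldots,m_{2k}\sim M$ for which $q$ divides the integer
$$F=\sum_{i\leq k}\frac P{m_i}-\sum_{i>k}\frac P{m_i},
\qquad\text{where }P=m_1\cdots m_{2k}.$$
Then $\sum_{q\sim Q}N(q)\lesssim QM^k+M^{2k}$.
\end{lem}
\begin{proof}
A tuple with $F\neq0$ is counted for at most $\tau(|F|)\lesssim1$ moduli, so
such tuples contribute $\lesssim M^{2k}$. If $F=0$ then, on dividing by
$m_i$, we see that
$$\frac P{m_i^2}=\sum_{j\neq i}\pm\frac P{m_im_j}$$
is an integer for every $i$. The least common multiple $d$ of the $m_i$
therefore satisfies $d^2\mid P$. Hence there are at most
$\sum_{d<(2M)^k}\tau(d)^{2k}\lesssim M^k$ tuples with $F=0$, and each is
counted $O(Q)$ times.
\end{proof}

\section{Estimates for Bilinear Sums}

Let $*$ denote Dirichlet convolution. Both estimates in this section start
from the identity
\begin{equation}\label{conv}
\sum_{n<y}(\alpha*\beta)(n)e_q(a\overline n)
=\sum_{(l,q)=1}\alpha(l)\sum_{m<y/l}\beta(m)e_q(a\overline l\,\overline m).
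\end{equation}
We begin with Type II sums.

\begin{lem}\label{typeii}
Let $1\leq Y\leq Q$. If $\alpha$ and $\beta$ are bounded by $1$ and supported
on $[1,2Y)$ then
$$\|\alpha*\beta\|\lesssim
Q^{\frac14}x^{\frac58}+x^{\frac9{10}}+Q^{\frac16}x^{\frac12}Y^{\frac13}.$$
\end{lem}
\begin{proof}
At the cost of a factor $O(\log^2Q)$ we may assume that $\alpha$ is supported
on $l\sim L$ and $\beta$ on $m\sim M$, where $\frac12\leq L,M\leq Y$. We may
also assume that $LM<2x$, since otherwise $W=\|\alpha*\beta\|$ is zero.

Fix $q\sim Q$ and $k\in\{2,3\}$, and let
$T_h(b)=\sum_m\beta(m)e_q(b\overline m+hm)$. As $M\leq q$, the support of
$\beta$ lies in a set of $q$ consecutive integers. Applying Lemma
\ref{complete} to the inner sum in (\ref{conv}) we get
$$E_q(\alpha*\beta)\lesssim\max_{(a,q)=1}\ \max_h
\twosum{l\sim L}{(l,q)=1}|T_h(a\overline l)|.$$
As $L\leq q$, the residues $a\overline l$ are distinct. H\"older's inequality
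and orthogonality therefore give
$$E_q(\alpha*\beta)^{2k}\lesssim L^{2k-1}\max_h\sum_{b\bmod q}|T_h(b)|^{2k}
\leq L^{2k-1}qN(q),$$
because $\sum_{i\leq k}\overline m_i\equiv\sum_{i>k}\overline m_i\pmod q$
implies $q\mid F$. By H\"older's inequality and Lemma \ref{count},
\begin{equation}\label{moment}
W^{2k}\ll\frac1Q\sum_{q\sim Q}E_q(\alpha*\beta)^{2k}
\lesssim L^{2k-1}(QM^k+M^{2k}).
\end{equation}

Since $\alpha*\beta=\beta*\alpha$, this also holds with $L$ and $M$
exchanged, and we may suppose that $M\leq L$. We take $k=2$ in the exchanged
form and $k=3$ in (\ref{moment}) itself. As $L^2M^3\ll x^{\frac52}$ and
$L^5M^3\ll x^3Y^2$, the results are
$$W^4\lesssim Qx^{\frac52}+L^4M^3,\qquad W^6\lesssim Qx^3Y^2+L^5M^6.$$
If the first term is the larger in either estimate then the lemma follows.
Otherwise we multiply the two estimates to obtain
$W^{10}\lesssim(LM)^9\ll x^9$.
\end{proof}

Type I sums reduce at once to the constant function $1$.

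\begin{lem}\label{typei}
If $\alpha$ is bounded by $1$ and supported on $[1,U]$ then
$$\|\alpha*1\|+\|\alpha*\log\|\lesssim UQ^{\frac12}.$$
\end{lem}
\begin{proof}
By (\ref{conv}) we have $\|\alpha*\beta\|\leq U\|\beta\|$ for every $\beta$,
and by (\ref{basic}) we have $\|\log\|\lesssim\|1\|$. To bound $E_q(1)$, split
$\sum_{n<y}e_q(a\overline n)$ into at most $2x/q\ll Q^{\frac12}$ full periods
and one shorter interval. Each full period is a Ramanujan sum, equal to
$\mu(q)$. The shorter interval contributes $\lesssim Q^{\frac12}$, by Lemma
\ref{complete} and (\ref{weil}). Thus $\|1\|\lesssim Q^{\frac12}$.
\end{proof}

\section{Proof of the Theorem}

As in \cite{irving} we take $U=\min(x^{\frac13},Q^{-\frac14}x^{\frac58})$,
and we put
$$Y=x/U=\max(x^{\frac23},Q^{\frac14}x^{\frac38}).$$
Our assumption on $x$ ensures that $1\leq U^2\leq Y\leq Q$.

For any arithmetic function $f$ let $f_0$ and $f_1$ be its restrictions to
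$n\leq U$ and $n>U$ respectively. Let $\Lambda$ be the von Mangoldt function
and set $c=\mu_0*\Lambda_0$. From $\Lambda_1=(\mu_0+\mu_1)*1*\Lambda_1$ and
$1*\Lambda_1=\log-1*\Lambda_0$ we obtain Vaughan's identity, \cite{vaughan},
in the form
$$\Lambda=\Lambda_0+\mu_0*\log-c_0*1-c_1*1+\mu_1*(1*\Lambda_1).$$
Both $|c(n)|$ and $(1*\Lambda_1)(n)$ are at most $\log n$, so normalising the
coefficients costs only a factor $\lesssim1$.

By (\ref{basic}) and Lemma \ref{typei}, the first three terms have seminorm
$$\lesssim UQ^{\frac12}\leq Q^{\frac14}x^{\frac58}.$$
Now consider a product $lm<2x$ which contributes to one of the last two
terms. In the fourth term $U<l\leq U^2$, and in the fifth $l,m>U$. In either
case $l,m<2Y$, so we may restrict both factors of the convolution to $[1,2Y)$
and apply Lemma \ref{typeii}. Since
$$Q^{\frac16}x^{\frac12}Y^{\frac13}
=\max(Q^{\frac16}x^{\frac{13}{18}},Q^{\frac14}x^{\frac58}),$$
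we conclude that
$$\|\Lambda\|\lesssim B,\qquad\text{where }
B=Q^{\frac14}x^{\frac58}+x^{\frac9{10}}+Q^{\frac16}x^{\frac{13}{18}}.$$

Finally let $w(n)=1/\log\max(n,2)$. The function $w\Lambda$ takes values in
$[0,1]$, and it agrees with the indicator function $1_{\mathcal P}$ of the
primes except at $\lesssim x^{\frac12}$ integers $n<2x$. Hence (\ref{basic})
gives $\|1_{\mathcal P}\|\lesssim B$. For $(a,q)=1$ we have
$|S_q(a;x)|\leq2E_q(1_{\mathcal P})$, so
$$\sum_{q\sim Q}\max_{(a,q)=1}|S_q(a;x)|\lesssim QB.$$
This is Theorem \ref{main}.\qed

\medskip

We could equally have defined $\|f\|$ as
$(Q^{-1}\sum_{q\sim Q}E_q(f)^4)^{\frac14}$. This is again a seminorm. The
bounds (\ref{basic}) and Lemma \ref{typei} hold for each $q$ separately, and
the first inequality in (\ref{moment}) remains true because $2k\geq4$. The
same proof therefore shows that, for $Q^{\frac23}\leq x\leq Q^{\frac32}$,
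\begin{equation}\label{fourth}
\sum_{q\sim Q}\ \max_{(a,q)=1}\ \max_{y\leq2x}
\Bigl|\twosum{p<y}{(p,q)=1}e_q(a\overline p)\Bigr|^4\ll_\epsilon Q^{1+\epsilon}B^4.
\end{equation}

\begin{thebibliography}{9}

\bibitem{akos}
M.~Afifurrahman, V.~Kuperberg, A.~Ostafe and I.~E. Shparlinski.
Statistics of ranks, determinants and characteristic polynomials of rational
matrices. arXiv:2401.10086.

\bibitem{baker}
R.~C. Baker. Kloosterman sums with prime variable.
\emph{Acta Arith.}, 156:351--372, 2012.

\bibitem{bg}
J.~Bourgain and M.~Z. Garaev. Sumsets of reciprocals in prime fields and
multilinear Kloosterman sums. arXiv:1211.4184.

\bibitem{foushpar}
\'E.~Fouvry and I.~E. Shparlinski. On a ternary quadratic form over primes.
\emph{Acta Arith.}, 150:285--314, 2011.

\bibitem{garaev}
M.~Z. Garaev. Estimation of Kloosterman sums with primes and its application.
\emph{Math. Notes}, 88:330--337, 2010.

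\bibitem{irving}
A.~J. Irving. Average bounds for Kloosterman sums over primes.
\emph{Funct. Approx. Comment. Math.}, 51:221--235, 2014.
Our references and comparisons are to the version arXiv:1301.6372.

\bibitem{ik}
H.~Iwaniec and E.~Kowalski. \emph{Analytic Number Theory}.
American Mathematical Society, Providence, RI, 2004.

\bibitem{korolev}
M.~A. Korolev. Kloosterman sums with primes to composite moduli.
arXiv:1911.09981.

\bibitem{vaughan}
R.~C. Vaughan. An elementary method in prime number theory.
\emph{Acta Arith.}, 37:111--115, 1980.

\end{thebibliography}

\end{document}
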